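\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sh}{\mathsf h}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Edgeworth expansions of arbitrary order\\ for pre-averaging estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
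\maketitle

\begin{abstract}
We prove Edgeworth expansions of every order, in total variation, for the joint law of a pre-averaging estimator of quadratic variation and the estimator of its random asymptotic variance. The windows may overlap, the latent price is a component of a multidimensional diffusion, and the i.i.d.\ noise is subject only to a moment condition. For the second order expansion of Podolskij, Veliyev and Yoshida, with the natural tuning of its edge correction, we improve the error from $o(\Delta_n^{1/4})$ to $O(\Delta_n^{1/2})$ and show that this order is exact. The studentized statistic is expanded to every order without any regularity condition on the law of the asymptotic variance.
\end{abstract}

\section{Introduction}

High frequency prices are commonly modelled as a diffusion that is recorded with additive errors on a grid of mesh $\Delta_n$. The pre-averaging method of \cite{PV09,JLMPV09} recovers the quadratic variation from such data at the optimal rate $\Delta_n^{1/4}$, and the normalised error has a mixed normal limit. Even with $10^4$ observations $\Delta_n^{1/4}$ equals $0.1$, so corrections to the limit law matter, and so does the size of what they leave out.

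The closest earlier result is due to Podolskij, Veliyev and Yoshida \cite[Theorem 5.6]{PVY17}. Using the martingale expansion of \cite{Y13}, they found the first correction to the joint law of the estimator and its variance estimator, with error $o(\Delta_n^{1/4})$. They assume Gaussian noise, non-overlapping windows and a one-dimensional diffusion. Expansions for noise-robust estimators were also derived in \cite{ZMA11} under shrinking noise, and in \cite{HV16} for models without leverage. The general theory for mixed normal limits \cite{Y13,PY16,NY19,Y21} gives one correction term. The expansions of arbitrary order for Wiener functionals in \cite{TY23,MPS25,M26} concern normal limits.

The purpose of this article is to obtain the full expansion for the pre-averaging estimator. With $m$ correction terms the error in total variation is $O(\Delta_n^{(m+1)/4})$. This holds for non-overlapping and overlapping windows, for stochastic volatility models with drift and leverage, and for every noise distribution with $m+5$ moments, lattice distributions included. If all moments exist, test functions of polynomial growth are allowed, as in \cite{PVY17}. We compute the first correction in closed form and show that the remaining error is, in general, exactly of order $\Delta_n^{1/2}$. The later corrections are given by a recursion. As is usual for triangular arrays, their coefficients are bounded but depend on $n$.

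We do not use a martingale embedding. We regard the estimator as a weak approximation scheme for a diffusion and expand its characteristic function around a Feynman--Kac semigroup, in the manner of Talay and Tubaro \cite{TT90}. Overlapping windows destroy the Markov property of this scheme. We deal with this by using transfer operators as in Nagaev \cite{N57} and the projection device of Zwanzig \cite{Z60}. The passage to total variation is a localised integration by parts of the kind used in \cite{Y13,BCP20}. It involves only the Brownian motion, which is why the noise need not be smooth.

Section \ref{sec2} defines the estimators and Section \ref{sec3} splits them into blocks. Section \ref{sec4} develops the general expansion, and Section \ref{sec5} contains the main results. Sections \ref{sec6} and \ref{sec7} treat constant volatility and a stochastic volatility model. The proofs are in Section \ref{sec8}.

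\section{Setting}\label{sec2}

Let $X$ be the $\R^{\mathsf d}$-valued solution of
\[
dX_t=b^{[1]}(X_t)\,dW_t+b^{[2]}(X_t)\,dt,\qquad t\in[0,1],
\]
where $W$ is a Brownian motion of any finite dimension and $X_0$ is bounded and independent of $W$. The coefficients are smooth, and their derivatives of positive order are bounded. We write $(c^{ij})=b^{[1]}b^{[1]*}$ and $c=c^{11}$. The first row of $b^{[1]}$ is $\mathsf b$ and the first entry of $b^{[2]}$ is $b$. The goal is to estimate
\[
V=\int_0^1c(X_t)\,dt\qquad\text{from}\qquad Y_{t_i}=X^1_{t_i}+\eps_i,\quad t_i=i\Delta_n,\quad 0\le i\le n=1/\Delta_n .
\]
The $\eps_i$ are i.i.d.\ and independent of $(X_0,W)$, with $\E[\eps_0]=0$, $\E[\eps_0^2]=\omega^2>0$ and $\E[\eps_0^4]<\infty$. We put $\Delta_i^nY=Y_{t_i}-Y_{t_{i-1}}$.

Fix $\theta>0$ and integers $k=k_n=\theta\Delta_n^{-1/2}+O(1)$. Suppressing the index $n$, set
\[
r=\Delta_n^{1/4},\qquad \delta=k\Delta_n,\qquad d=\lfloor1/\delta\rfloor,\qquad \theta_n=\delta/r^2=\theta+O(r^2).
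\]
The weight function $g\not\equiv0$ is continuous on $\R$, vanishes outside $(0,1)$, and is piecewise $C^1$ with piecewise Lipschitz derivative. With $g_l=g(l/k)$, let
\begin{gather*}
\psi_1=\int (g')^2,\qquad \psi_2=\int g^2,\qquad \psi_3=\int g,\qquad \psi_4=\int s\,g(s)^2ds,\\
\psi_1^n=k\sum_l(g_{l+1}-g_l)^2,\qquad \psi_2^n=\frac1k\sum_lg_l^2,\qquad \varpi=\frac{\omega^2\psi_1}{\theta^2\psi_2},\\
\rho_1(s)=\frac1{\psi_1}\int g'(t)g'(t+s)\,dt,\qquad \rho_2(s)=\frac1{\psi_2}\int g(t)g(t+s)\,dt .
\end{gather*}
The normalised pre-averaged increments, and the estimator of $\varpi$ based on a set $J$ of indices, are
\[
y_i=\frac1{(\delta\psi_2^n)^{1/2}}\sum_{l=1}^{k-1}g_l\,\Delta^n_{i+l}Y,\qquad
\widehat\varpi(J)=\frac{\psi_1^n}{2\theta_n^2\psi_2^n|J|}\sum_{l\in J}(\Delta_l^nY)^2 .
\]
We treat two schemes, each described by weights $w_i$ and a measure $\nu$ on $\R$.
\begin{description}
\item[(N)] Non-overlapping windows: $w_i=\one_{\{k\text{ divides }i\}}$, and $\nu$ is the unit mass at $0$.
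\item[(O)] Overlapping windows: $w_i=1/k$, and $\nu$ is Lebesgue measure.
\end{description}
The estimator of $V$ is
\[
V_n=\delta\sum_{i=0}^{n-k}w_i\big(y_i^2-\widehat\varpi(\{1,\dots,n\})\big).
\]
In scheme (O) this is the estimator of \cite{JLMPV09}, up to finite sample conventions. In scheme (N) it is that of \cite{PVY17}, and we keep the edge correction used there. Take integers $\ell=\ell_n$ with $k\le\ell=o(n)$ and let $J^\star=\{n-\ell+1,\dots,n\}$. Define
\[
\widehat c=\frac1\ell\sum_{i+k\in J^\star}y_i^2-\frac{\theta_n^2}{\theta^2}\widehat\varpi(J^\star),\qquad
Z_n=r^{-1}\big(V_n+\one_{(N)}(1-d\delta)\,\widehat c-V\big).
\]
The choice $\ell\asymp\Delta_n^{-3/4}$ balances the two errors of the spot estimator $\widehat c$. In scheme (O) we set $\ell=k$.

The asymptotic variance of $Z_n$ is $C=\int_0^1a(X_t)\,dt$, where
\[
a(x)=2\theta\int\Lambda_x^2\,d\nu,\qquad \Lambda_x(s)=c(x)\rho_2(s)+\varpi\rho_1(s).
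\]
We have $\int\rho_1\rho_2\,d\nu\ge0$, by Plancherel's formula in scheme (O). Hence $a\ge a_0:=2\theta\varpi^2\int\rho_1^2\,d\nu>0$. With $\widehat\varpi_i=\widehat\varpi(\{i+1,\dots,i+k\})$, we estimate $C$ by
\begin{gather*}
F_n=\theta_n\delta\sum_{i=0}^{n-k}w_i\big(\gamma_0y_i^4+\gamma_1y_i^2\widehat\varpi_i+\gamma_2\widehat\varpi_i^2\big),\\
\gamma_0=\frac23\int\rho_2^2\,d\nu,\qquad\gamma_1=4\int\rho_2(\rho_1-\rho_2)\,d\nu,\qquad\gamma_2=2\int(\rho_1-\rho_2)^2d\nu .
\end{gather*}
In scheme (O) this is a variant of the variance estimator of \cite{JLMPV09}. In scheme (N) we have $\gamma_0=2/3$ and $\gamma_1=\gamma_2=0$, and $(Z_n,F_n)$ is exactly the pair $(Z_n^\star,F_n)$ of \cite{PVY17}. The studentized statistic is $S_n=Z_n/\sqrt{F_n}$, with $S_n=0$ if $F_n\le0$.

\section{Block decomposition of $(Z_n,F_n)$}\label{sec3}

We begin with two conventions. First, if $\eps_0$ does not have all moments, the coefficients of the expansion are computed with the truncated noise $\eps_i\one_{\{|\eps_i|\le1/r\}}-\E[\eps_0\one_{\{|\eps_0|\le1/r\}}]$. We denote it by $\eps_i$ again. In either case
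\begin{equation}\label{noise}
\E[\eps_0]=0,\qquad\E[\eps_0^2]=\omega^2+O(r^2),\qquad\E|\eps_0|^l=O(r^{4-l})\quad(l\ge4).
\end{equation}
All auxiliary results refer to noise satisfying \eqref{noise}. The theorems of Section \ref{sec5} refer to the original observations.

Second, a \emph{field} is a smooth random function $f(x)$ of $x\in\R^{\mathsf d}$. It may depend on $n$, on other indices and on Fourier variables $(u,v)\in\R^2$. We write $f=O(\epsilon)$ if for every multi-index $\alpha$ and every $p\ge1$ there is a constant $K$, independent of $n$ and the indices, such that
\[
\|\partial_x^\alpha f(x)\|_{L^p}\le K\epsilon\,(1+|x|+|u|+|v|)^K .
\]
For a random variable this means a bound in every $L^p$. The notation is compatible with products, derivatives and conditional expectations. A \emph{differential operator} has order bounded in $n$, and deterministic coefficients that are polynomials of bounded degree in $(u,v)$. It is $O(\epsilon)$ if its coefficients are.

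Put $\tau_j=j\delta$ for $0\le j<d$, $\tau_d=1$ and $I_j=(\tau_j,\tau_{j+1}]$. Let $\xi_j$ consist of the increments of $W$ on $I_j$ and the $\eps_i$ with $\tau_j\le t_i<\tau_{j+1}$. We include $\eps_n$ in $\xi_{d-1}$ and let $\xi_d$ be trivial. The $\xi_j$ are independent. Set
\begin{gather*}
\F_j=\sigma(X_0,\xi_0,\dots,\xi_{j-1}),\qquad J_j=\{l:t_l\in I_j\},\\
B_j=\{i\le n-k:\ jk\le i<(j+1)k\},\\
\varpi_n=\frac{\E[\eps_0^2]\psi_1^n}{\theta_n^2\psi_2^n},\qquad \bar c_i=\frac1\delta\int_{t_i}^{t_{i+k}}c(X_t)\,dt,\\
\Omega_n=\delta\sum_{i=0}^{n-k}w_i=1+O(r^2),\qquad \varrho_n=1-\sum_{i=0}^{n-k}w_i\one_{(t_i,t_{i+k}]} .
\end{gather*}
Block $j$ contributes $\zeta_j=\zeta_j^\circ+\zeta_j^e$ to $Z_n$ and $\eta_j$ to $F_n$, where
\begin{align*}
\zeta_j^\circ&=\frac\delta r\sum_{i\in B_j}w_i(y_i^2-\varpi_n-\bar c_i)-\frac{\Omega_n|I_j|}r\big(\widehat\varpi(J_j)-\varpi_n\big),\\
\zeta_j^e&=-\frac1r\int_{I_j}\varrho_n(t)c(X_t)\,dt\\
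&\quad+\one_{(N)}\frac{1-d\delta}{r\ell}\bigg[\sum_{i\in B_j,\,i+k\in J^\star}(y_i^2-\varpi_n)-\sum_{l\in J_j\cap J^\star}\Big(\frac{\theta_n^2}{\theta^2}\widehat\varpi(\{l\})-\varpi_n\Big)\bigg],\\
\eta_j&=\theta_n\delta\sum_{i\in B_j}w_i\big(\gamma_0y_i^4+\gamma_1y_i^2\widehat\varpi_i+\gamma_2\widehat\varpi_i^2\big).
\end{align*}
Let $X^{s,x}$ be the solution started from $x$ at time $s$. Replacing $X$ by $X^{\tau_j,x}$ turns these variables into fields that depend only on $(\xi_j,\xi_{j+1})$. We also put $\sx_j(x)=X^{\tau_j,x}_{\tau_{j+1}}-x$, which depends only on $\xi_j$ and is $O(r)$. By construction,
\begin{equation}\label{sums}
Z_n=\sum_{j<d}\zeta_j(X_{\tau_j}),\qquad F_n=\sum_{j<d}\eta_j(X_{\tau_j}).
\end{equation}
The edge terms are measured by
\[
\beta_j=\one_{\{j\in\{0,d-1\}\}}+\frac k\ell\one_{\{\tau_j\ge1-3\ell\Delta_n\}}\quad(j<d),\qquad \beta_j=0\quad(j\ge d).
\]
Note that $\sum_j\beta_j=O(1)$.

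\begin{proposition}\label{blocks}
We have $\zeta_j^\circ=O(r)$, $\zeta_j^e=O(r\beta_j)$, $\eta_j=O(r^2)$ and
\begin{gather*}
\E[\zeta_j^\circ]=O(r^3),\qquad\E[\zeta_j^e]=r\alpha_jc+O(r^3\beta_j),\\
\E[\eta_j]=\delta a+O(r^4)\quad(j\le d-2),
\end{gather*}
with numbers $\alpha_j=O(\beta_j)$. In scheme (N), $\sum_j\alpha_j=0$, and $\alpha_j=0$ unless $\tau_j\ge1-3\ell\Delta_n$. In scheme (O), $\alpha_0=\alpha_{d-1}=-\theta/2$ and the other $\alpha_j$ vanish.
\end{proposition}

The proof is in Section \ref{pf1}.

\section{Expansions of arbitrary order with a mixed normal limit}\label{sec4}

In this section $(Z_n,F_n)$ is any pair of the form \eqref{sums}, with real fields $\zeta_j=O(r)$ and $\eta_j=O(r^2)$ that depend on $(\xi_j,\xi_{j+1})$. Likewise $a$ is any fixed function with $a=O(1)$ and $a\ge a_0>0$, and $C=\int_0^1a(X_t)\,dt$.

The Malliavin derivative $D$ acts on $W$ only. The noise and $X_0$ are parameters, which are integrated out in the Sobolev norms $\|\cdot\|_{s,p}$; see \cite{Nu06}. We write $G=O_\D(\epsilon)$ if $\|G\|_{s,p}=O(\epsilon)$ for all $s$ and $p$. The determinant of the Malliavin matrix of $U$ is denoted by $\Delta_U$.

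\subsection{Random symbols}

Let $\lambda=-u^2/2+\im v$. Following \cite{Y13}, a \emph{random symbol} is a polynomial in $(\im u,\im v)$ with random coefficients. We always write it in the variables $(\im u,\lambda)$, and ``degree in $\im u$'' refers to this form. A symbol and its transform are thus
\[
\sigma=\sum_{l,q}\sigma^{l,q}(\im u)^l\lambda^q,\qquad\widehat\sigma(u,v)=\E[e^{\lambda C}\sigma].
\]
Let $\phi(\cdot\,;x)$ be the $N(0,x)$ density, $\phi=\phi(\cdot\,;1)$, and let $H_l$ be the monic Hermite polynomials. We associate with $\sigma$ the functions
\begin{align*}
p[\sigma](z,x)&=\sum_{l,q}\{(-\partial_z)^l\phi(z;x)\}\;(-\partial_x)^q\big\{\E[\sigma^{l,q}\,|\,C=x]\,p^C(x)\big\},\\
\pi[\sigma](y)&=\sum_{l,q}H_l(y)\,\E\Big[\sigma^{l,q}\,\frac{d^q}{dx^q}x^{-l/2}\Big|_{x=C}\Big].
\end{align*}
The first is used only when $C$ is non-degenerate in Malliavin's sense, and $p^C$ is then its density. By the heat equation for $\phi(z;x)$, the Fourier transform of $p[\sigma]$ is $\widehat\sigma$.

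Our symbols come from the Feynman--Kac semigroup
\[
P_tf(x)=\E\Big[\exp\Big(\lambda\int_0^ta(X_s^{0,x})\,ds\Big)f(X_t^{0,x})\Big].
\]
Its generator is $\mathcal L=L+\lambda a$, where $L$ is the generator of $X$. Since $\operatorname{Re}\lambda\le0$, the operators $P_t$, $t\le1$, preserve the relation $f=O(\epsilon)$. Put $C_t(x)=\int_t^1a(X_s^{t,x})\,ds$.

A \emph{chain from $t$} is a function
\[
P_{s_0}\M_1P_{s_1}\cdots\M_iP_{s_i}1,\qquad s_0,\dots,s_i\ge0,\quad s_0+\dots+s_i=1-t,
\]
where $i$ is bounded and the $\M$'s are differential operators of size $O(1)$. We write $f\in\W_t(\epsilon)$ if $f$ is a sum or integral of chains from $t$ whose weights have total absolute mass $O(\epsilon)$. In that case $f=O(\epsilon)$, $P_{t-s}f\in\W_s(\epsilon)$ for $s\le t$, and $\M f\in\W_t(\epsilon\epsilon')$ for every differential operator $\M=O(\epsilon')$.

\begin{lemma}\label{chain}
If $f\in\W_0(\epsilon)$, then $\E[f(X_0)]=\widehat\sigma$ for a symbol $\sigma$ of bounded degree whose coefficients are $O_\D(\epsilon)$. It is computed, starting from $P_{1-t}1=\E[e^{\lambda C_t}]$, by the rules
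\begin{equation}\label{rules}
\begin{aligned}
\partial_i\E[e^{\lambda C_t}A]&=\E\big[e^{\lambda C_t}(\partial_iA+\lambda A\,\partial_iC_t)\big],\\
P_{t-s}\E[e^{\lambda C_t}A](x)&=\E\big[e^{\lambda C_s(x)}A(X_t^{s,x})\big],
\end{aligned}
\end{equation}
in which $A$ is a field that depends on the increments of $W$ after $t$.
\end{lemma}

\subsection{The recursion for the correction terms}

Let $\Pi f=\E[f]$ and $\Pi^\perp f=f-\E[f]$. For a field $f$ that depends on $\xi_{j+1}$, define fields that depend on $\xi_j$ by
\begin{align*}
T_jf(x)&=\E\big[e^{\im u\zeta_j(x)+\im v\eta_j(x)}f(x+\sx_j(x))\,\big|\,\xi_j\big],\\
T_j^qf&=\sum_{i+2i'+|\alpha|=q}\frac{(\im u)^i(\im v)^{i'}}{i!\,i'!\,\alpha!}\,\E\big[\zeta_j^i\,\eta_j^{i'}\,\sx_j^\alpha\,\partial^\alpha f\,\big|\,\xi_j\big].
\end{align*}
For $1\le l\le d-j$ consider the following operator on deterministic functions:
\begin{equation}\label{M}
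\M^q_{j,l}=\sum_{q_1+\dots+q_l+2i=q}\Pi T_j^{q_1}\,\Pi^\perp T_{j+1}^{q_2}\cdots\Pi^\perp T_{j+l-1}^{q_l}\,\frac{(-(\tau_{j+l}-\tau_j)\mathcal L)^i}{i!}.
\end{equation}
It is a differential operator of size $O(r^q)$ and of degree at most $q$ in $\im u$. Because $T_j^0=\Pi$, a term with $l\ge2$ vanishes unless all of $q_1,\dots,q_l$ are positive. Hence $\M^0_{j,1}$ is the identity, and $\M^q_{j,l}=0$ for $l>\max(q,1)$. Put
\[
\G_j=\sum_{q=1}^3\sum_l\M^q_{j,l}.
\]
The only hypothesis we need is the following consistency condition.
\begin{description}
\item[{[B]}] $\G_j=O(\epsilon_j)$ for numbers $\epsilon_j\ge0$ with $\sum_j\epsilon_j=O(r)$.
\end{description}
Write $P_{j,i}=P_{\tau_i-\tau_j}$. For a sequence $f=(f_j)_{j\le d}$ of functions let
\[
R_j^qf=\sum_l\M_{j,l}^qP_{j,j+l}f_{j+l}.
\]
Start from $f_j^{(0)}=P_{j,d}1$ and $\varphi_j^{(0)}=0$, and for $m\ge1$ define
\begin{equation}\label{rec}
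\varphi_j^{(m)}=\sum_{q=1}^3R_j^qf^{(m-1)}+\sum_{q=4}^{m+2}R_j^qf^{(m+2-q)},\qquad f_j^{(m)}=\sum_{i=j}^{d-1}P_{j,i}\varphi_i^{(m)}.
\end{equation}
Let $\sigma_{n,m}$ be the symbol of $r^{-m}f_0^{(m)}$ obtained from \eqref{rules}, and put
\[
\mathfrak S_{n,m}=1+r\sigma_{n,1}+\dots+r^m\sigma_{n,m}.
\]

\subsection{The expansion of $(Z_n,F_n)$}

\begin{theorem}\label{general}
Assume {\rm[B]} and let $m\ge1$. The symbol $\sigma_{n,m}$ has bounded degree, has degree at most $3m$ in $\im u$, and has coefficients of size $O_\D(1)$. There is a constant $K$ such that for all $n,u,v$,
\[
\Big|\E[e^{\im uZ_n+\im vF_n}]-\widehat{\mathfrak S}_{n,m}(u,v)\Big|\le Kr^{m+1}(1+|u|+|v|)^K .
\]
\end{theorem}

For a random vector $U$, a function $p$ and $\gamma\ge0$, let
\[
\dist_\gamma(U,p)=\sup\Big\{\Big|\E[h(U)]-\int hp\Big|:\ h\text{ measurable},\ |h(z)|\le(1+|z|)^\gamma\Big\}.
\]
Thus $\dist_0$ is the total variation norm. The next lemma loses one power of $r$. This does no harm, since Theorem \ref{general} holds for every $m$.

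\begin{lemma}\label{smooth}
Let $U_n=O_\D(1)$ take values in $\R$ or $\R^2$. Suppose that for every $N$ there is $K_N$ with
\begin{equation}\label{small}
\P[\Delta_{U_n}\le t^2]\le K_Nt^N\qquad\text{for all }t\ge r .
\end{equation}
Let $(p_n)$ be bounded in the Schwartz space, with Fourier transforms $\widehat p_n$. If
\[
|\E[e^{\im w\cdot U_n}]-\widehat p_n(w)|\le Kr^{M+1}(1+|w|)^K
\]
for some $K$ and $M$, then $\dist_\gamma(U_n,p_n)=O(r^M)$ for every $\gamma\ge0$.
\end{lemma}

The three results of this section are proved in Section \ref{pf2}.

\section{Main results: Expansions for the pre-averaging estimators}\label{sec5}

We return to the statistics of Section \ref{sec2}. All statements cover both schemes.

\subsection{Assumptions}

\begin{description}
\item[{[V]}] (i) $c>0$ on the support of the law of $X_0$.\\
(ii) $\|DC\|^{-1}$ has moments of all orders.
\item[{[E]$_{m,\gamma}$}] If $\gamma=0$, then $\E|\eps_0|^{m+5}<\infty$. If $\gamma>0$, then $\eps_0$ has all moments.
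\end{description}

\begin{remark}
Let $X$ and $W$ be one-dimensional and let [V](i) hold. Suppose that at each point of the support of $X_0$ some derivative of $a$ of positive order is non-zero. This is the hypothesis of \cite{PVY17}, and Section 8.3 of that paper deduces [V](ii) from it by H\"ormander's condition. Our assumptions therefore contain theirs. Part (ii) is not used for $S_n$.
\end{remark}

\subsection{Computation of the first symbol}

Define the operators $\mathcal V=\sum_ic^{1i}\partial_i$ and $\mathcal A=b+\mathcal V$, and the functions
\begin{align*}
\mu(x)&=8\theta^2\int\Lambda_x^2\,d\nu\int\rho_2\Lambda_x\,d\nu,\\
\kappa(x)&=\frac{4\theta^2}3\iint\Lambda_x(s)\Lambda_x(t)\Lambda_x(s-t)\,\nu(ds)\nu(dt)-\frac{\mu(x)}2 .
\end{align*}
In scheme (N) we have $\mu=8\theta^2(c+\varpi)^3$ and $\kappa=-\frac83\theta^2(c+\varpi)^3<0$.

\begin{proposition}\label{local}
There are numbers $\epsilon_j\ge0$ with $\sum_j\epsilon_j=O(r^2)$ such that
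\[
\G_j=r|I_j|\,\G+\im u\,r\alpha_jc+O(\epsilon_j),
\]
where, with $[L,c]f=L(cf)-cLf$,
\[
\G=\im u\,\theta\Big(\frac{\psi_3^2}{\psi_2}\mathcal A^2+\Big(\frac{\psi_4}{\psi_2}-\frac12\Big)[L,c]\Big)+(\im u)^3\kappa+\im u\lambda\mu .
\]
In particular {\rm[B]} holds.
\end{proposition}

The proof is in Section \ref{pf3}. The proposition leads to the symbol
\begin{equation}\label{sigma}
\sigma=(\im u)^3\mathcal K+\im u\,(\mathcal N_0+\mathcal N_1\lambda+\mathcal N_2\lambda^2),
\end{equation}
where $\mathcal K=\int_0^1\kappa(X_t)\,dt$ and
\begin{align*}
\mathcal N_0&=\frac{\theta\psi_3^2}{\psi_2}\int_0^1(b^2+\mathcal Vb)(X_t)\,dt+\theta\Big(\frac{\psi_4}{\psi_2}-\frac12\Big)\big(c(X_1)-c(X_0)\big)\\
&\quad-\one_{(O)}\frac\theta2\big(c(X_0)+c(X_1)\big),\\
\mathcal N_1&=\frac{\theta\psi_3^2}{\psi_2}\int_0^1(2b\,\mathcal VC_t+\mathcal V^2C_t)(X_t)\,dt+\int_0^1\mu(X_t)\,dt,\\
\mathcal N_2&=\frac{\theta\psi_3^2}{\psi_2}\int_0^1(\mathcal VC_t)^2(X_t)\,dt .
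\end{align*}
This symbol does not depend on $n$, and it involves the noise only through $\omega^2$.

\subsection{The expansion of the joint law}

\begin{theorem}\label{main}
Assume {\rm[V]} and let $\gamma\ge0$.
\begin{enumerate}
\item[(a)] For every $m\ge1$, under {\rm[E]$_{m,\gamma}$},
\[
\dist_\gamma\big((Z_n,F_n),\,p[\mathfrak S_{n,m}]\big)=O\big(\Delta_n^{(m+1)/4}\big).
\]
\item[(b)] Under {\rm[E]$_{1,\gamma}$}, with $\sigma$ given by \eqref{sigma},
\[
\dist_\gamma\big((Z_n,F_n),\,p[1]+\Delta_n^{1/4}p[\sigma]\big)=O\big(\Delta_n^{1/2}+\ell_n\Delta_n^{5/4}\big).
\]
This is $O(\Delta_n^{1/2})$ in scheme {\rm(O)}, and in scheme {\rm(N)} if $\ell_n=O(\Delta_n^{-3/4})$.
\item[(c)] Suppose that $\E|\eps_0|^7<\infty$ and $\P[\mathcal K\ne0]>0$; the latter always holds in scheme {\rm(N)}. Then the distance in {\rm(b)} is at least a positive multiple of $\Delta_n^{1/2}$ for all large $n$.
\end{enumerate}
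\end{theorem}

\begin{remark}
In scheme (N) and dimension one, the density in (b) is the one in \cite[Theorem 5.6]{PVY17}. Indeed, with $D_tD_tC=\lim_{s\uparrow t}D_sD_tC$ and all functions evaluated at $X_t$,
\[
\mathcal VC_t=\mathsf b\,D_tC,\qquad\mathcal V^2C_t=\mathsf b^2D_tD_tC+\mathsf b^2\mathsf b'D_tC .
\]
One passes from \eqref{sigma} to their formula by It\^o's formula for $c(X)$, the identity $z\phi(z;x)=-x\partial_z\phi(z;x)$, and the duality relation
\[
\E\Big[e^{\lambda C}\int_0^1f_t\,dW_t\Big]=\E\Big[\lambda e^{\lambda C}\int_0^1f_tD_tC\,dt\Big].
\]
Since $\ell_n\Delta_n\to0$, part (b) implies their bound $o(\Delta_n^{1/4})$ for every admissible $\ell_n$.
\end{remark}

\subsection{The studentized statistic}

\begin{theorem}\label{student}
Assume {\rm[V](i)}.
\begin{enumerate}
\item[(a)] If $m\ge1$ and $\E|\eps_0|^{m+5}<\infty$, then
\[
\dist_0\Big(S_n,\ \phi\cdot\Big(1+\sum_{l=1}^m\Delta_n^{l/4}\pi[\sigma_{n,l}]\Big)\Big)=O\big(\Delta_n^{(m+1)/4}\big).
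\]
The polynomial $\pi[\sigma_{n,l}]$ has degree at most $3l$ and bounded coefficients.
\item[(b)] If $\E[\eps_0^6]<\infty$, then
\[
\dist_0\big(S_n,\ \phi\cdot(1+\Delta_n^{1/4}\pi[\sigma])\big)=O\big(\Delta_n^{1/2}+\ell_n\Delta_n^{5/4}\big),
\]
where
\[
\pi[\sigma](y)=(y^3-3y)\,\E\Big[\frac{\mathcal K}{C^{3/2}}\Big]+y\,\E\Big[\frac{\mathcal N_0}{C^{1/2}}-\frac{\mathcal N_1}{2C^{3/2}}+\frac{3\mathcal N_2}{4C^{5/2}}\Big].
\]
\item[(c)] If $\E|\eps_0|^7<\infty$ and $\P[\mathcal K\ne0]>0$, the distance in {\rm(b)} is at least a positive multiple of $\Delta_n^{1/2}$ for all large $n$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{pf5}. The polynomial $\pi[\sigma]$ is odd. Hence, for $\ell_n=O(\Delta_n^{-3/4})$, the usual symmetric normal confidence interval for $V$ has coverage error $O(\Delta_n^{1/2})$.

\section{Constant volatility}\label{sec6}

If $c$ is a positive constant, then $C=a$ is deterministic and [V](ii) fails. Theorem \ref{student} still applies, so this case needs no separate argument. Since $\mathcal VC_t=0$,
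\[
\pi[\sigma](y)=\frac{\kappa}{a^{3/2}}(y^3-3y)+\Big(\frac{\E[\mathcal N_0]}{a^{1/2}}-\frac{\mu}{2a^{3/2}}\Big)y .
\]
In scheme (N) with $b=0$ this equals $\sqrt{2\theta}\,(y-\frac23y^3)$. Condition [V](i) cannot simply be dropped: if $X$ is constant and the noise is discrete, then $S_n$ has a discrete law.

\section{Example}\label{sec7}

Let the volatility $\mathsf v$ be an Ornstein--Uhlenbeck process that is correlated with the price:
\[
dX_t^1=\mathsf v_t\,dW_t^1,\qquad d\mathsf v_t=\vartheta_0(\bar{\mathsf v}-\mathsf v_t)\,dt+\vartheta_1dW_t^1+\vartheta_2dW_t^2,
\]
with a constant $\mathsf v_0\ne0$. Let $\eps_i=\pm\omega$ with equal probabilities, as in a bid--ask bounce. Use scheme (O) with $g(s)=s\wedge(1-s)$ on $[0,1]$, so that $\psi_3^2/\psi_2=3/4$ and $\psi_4/\psi_2=1/2$. The volatility may cross zero and the noise is lattice valued, yet Theorem \ref{student} holds for every $m$.

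The functions $a,\mu,\kappa$ are polynomials in $\mathsf v$, and $\mathcal V$ acts on functions of $\mathsf v$ as $\vartheta_1\mathsf v\,\partial_{\mathsf v}$. With $A_{l,t}=\int_t^1a^{(l)}(\mathsf v_s)e^{-l\vartheta_0(s-t)}ds$ we get
\begin{gather*}
\mathcal N_0=-\frac\theta2(\mathsf v_0^2+\mathsf v_1^2),\qquad\mathcal N_2=\frac{3\theta\vartheta_1^2}4\int_0^1\mathsf v_t^2A_{1,t}^2\,dt,\\
\mathcal N_1=\frac{3\theta\vartheta_1^2}4\int_0^1(\mathsf v_tA_{1,t}+\mathsf v_t^2A_{2,t})\,dt+\int_0^1\mu(\mathsf v_t)\,dt .
\end{gather*}
The terms containing $A_{l,t}$ disappear when there is no leverage, that is, when $\vartheta_1=0$.

\section{Proofs}\label{sec8}

We use freely Burkholder's inequality and the standard moment bounds for stochastic flows, their derivatives and their Malliavin derivatives \cite{K90,Nu06}. In particular, for deterministic $f=O(1)$,
\begin{equation}\label{flow}
f(X_t^{s,x})=f(x)+\nabla f(x)\,b^{[1]}(x)(W_t-W_s)+O(t-s).
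\end{equation}
Since $g'$ has bounded variation, $\rho_1$ and $\rho_2$ are Lipschitz. All Riemann sums of $g$, $g'$, $\rho_1$ and $\rho_2$ that occur below therefore have error $O(1/k)=O(r^2)$.

\subsection{Proof of Proposition \ref{blocks}}\label{pf1}

\emph{The noise.} The noise part of $y_i$ is
\[
e_i=-(\delta\psi_2^n)^{-1/2}\sum_{l=0}^{k-1}(g_{l+1}-g_l)\eps_{i+l}.
\]
It has $k$ terms with coefficients $O(r)$. By \eqref{noise}, the joint cumulants of the $e_i$ of order three are $O(r)$, and those of order $l\ge4$ are $O(kr^lr^{4-l})=O(r^2)$. So $e_i=O(1)$, and a product of an odd number of the $e_i$ has expectation $O(r)$.

In the same way, $k^{-1}\sum_{l\in J}\eps_l^2$ has bounded cumulants when $|J|\le3k$, so it is $O(1)$. Let $\widetilde\varpi_i$ be $\widehat\varpi_i-\varpi_n$ computed with $\eps$ in place of $Y$. Since $\Delta_l^nX=O(r^2)$, the Cauchy--Schwarz inequality gives $\widehat\varpi_i=\varpi_n+\widetilde\varpi_i+O(r^2)$. Moreover,
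\begin{equation}\label{tilde}
\widetilde\varpi_i=O(1),\quad\E[\widetilde\varpi_i]=0,\quad\E[\widetilde\varpi_i^2]=O(r^2),\quad\E[\widetilde\varpi_ie_{i'}^2]=O(r^2).
\end{equation}
The third bound holds by one-dependence. For the fourth, fix $l$ and let $e'$ be the part of $e_{i'}$ that involves $\eps_{l-1}$ and $\eps_l$. The rest of $e_{i'}$ is centred and independent of these two variables. Hence $\Cov((\Delta_l^n\eps)^2,e_{i'}^2)=\Cov((\Delta_l^n\eps)^2,(e')^2)=O(r^2)$.

\medskip\noindent\emph{The pre-averaged increments.} Let $G_i=\sum_lg_l\one_{(t_{i+l-1},t_{i+l}]}$, so that
\[
y_i=(\delta\psi_2^n)^{-1/2}\int G_i\,dX^1+e_i,\qquad\int G_i^2\,dt=\delta\psi_2^n .
\]
For $i\in B_j$, inserting \eqref{flow} gives the expansion of fields
\begin{equation}\label{y}
y_i=\sy_i+r\sy_i'+O(r^2),\qquad\sy_i(x)=(\delta\psi_2^n)^{-1/2}\,\mathsf b(x)\int G_i\,dW+e_i .
\end{equation}
Here $\sy_i'=O(1)$ is the sum of a deterministic term and double Wiener integrals, so it is even in $W$. The sequence $(\sy_i(x))$ is stationary and centred, with
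\[
\E[\sy_i^2]=c+\varpi_n,\qquad\E[\sy_i\sy_{i'}]=\Lambda_x\big((i-i')/k\big)+O(r^2).
\]
Its cumulants of order at least three are those of $(e_i)$. We obtain two rules.
\begin{description}
\item[(W)] Joint moments of even order of the $\sy_i$ are given by the Gaussian (Wick) formula with covariance function $\Lambda_x$, up to $O(r^2)$.
\item[(P)] Consider a polynomial of bounded degree in the $e_i$ and in even or odd functionals of $W$ of size $O(1)$, whose coefficients have bounded absolute sum. If it is \emph{odd}, meaning that it changes sign under $(W,e)\mapsto(-W,-e)$, then its expectation is $O(r)$.
\end{description}
Rule (P) holds because in each monomial either the Brownian factor is odd or the number of factors $e_i$ is odd, and $W$ is independent of $e$.

\medskip\noindent\emph{The blocks.} The size bounds for $\zeta_j^\circ$, $\zeta_j^e$ and $\eta_j$ follow from the above. By \eqref{y} and \eqref{flow},
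\[
\E[y_i^2-\varpi_n]=c+O(r^2),\quad\E[\bar c_i]=c+O(r^2),\quad\E[\widehat\varpi(J)]=\varpi_n+O(r^4).
\]
This gives the formulas for $\E[\zeta_j^\circ]$ and $\E[\zeta_j^e]$ with
\[
r^2\alpha_j=-\int_{I_j}\varrho_n\,dt+\one_{(N)}\frac{1-d\delta}\ell\,\#\{i\in B_j:i+k\in J^\star\}.
\]
In scheme (N), $\varrho_n=\one_{(d\delta,1]}$, and the stated properties of $\alpha_j$ follow. In scheme (O), $\varrho_n$ is supported by $[0,\delta]\cup[1-\delta,1]$ and has integral $(k-1)\Delta_n/2$ over each of the two intervals. Replacing $\alpha_0$ and $\alpha_{d-1}$ by $-\theta/2$ then changes only the remainder.

Now let $j\le d-2$, so that $\sum_{i\in B_j}w_i=1$. Put
\[
Q_j=\sum_{i\in B_j}w_i(\sy_i^2-\E[\sy_i^2]),\qquad\Gamma_j=\sum_{i\in B_j}w_i(\gamma_0\sy_i^4+\gamma_1\varpi\sy_i^2+\gamma_2\varpi^2).
\]
By \eqref{y} and \eqref{flow} there are odd polynomials $Q_j'$ and $\Gamma_j'$, as in (P), such that
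\begin{align}
\zeta_j^\circ&=\theta r\,(Q_j+rQ_j'-\widetilde\varpi_{jk})+O(r^3),\label{zeta}\\
\eta_j&=\theta\delta\Big(\Gamma_j+r\Gamma_j'+\sum_{i\in B_j}w_i(\gamma_1y_i^2+2\gamma_2\varpi+\gamma_2\widetilde\varpi_i)\widetilde\varpi_i\Big)+O(r^4).\label{eta}
\end{align}
Using (W), (P) and \eqref{tilde} we find
\[
\E[\eta_j]=\theta\delta\big(3\gamma_0(c+\varpi)^2+\gamma_1\varpi(c+\varpi)+\gamma_2\varpi^2\big)+O(r^4).
\]
The main term equals $\delta a$, because $\Lambda_x=(c+\varpi)\rho_2+\varpi(\rho_1-\rho_2)$. \qed

\subsection{Proofs of the results of Section \ref{sec4}}\label{pf2}

\begin{proof}[Proof of Lemma \ref{chain}]
The first rule in \eqref{rules} is differentiation under the expectation, and the second is the flow property. Consider polynomials in $\im u$, $\lambda$ and fields of the three types
\[
f(X_{t'}^{t,x}),\qquad(\partial^\alpha X_{t''}^{t',\cdot})(X_{t'}^{t,x}),\qquad(\partial^\alpha C_{t'})(X_{t'}^{t,x}),
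\]
where $t\le t'\le t''$ and $f=O(1)$ is deterministic. This class is closed under differentiation in $x$. Substituting $X_t^{s,x}$ for $x$ maps it into the corresponding class for $s$. By induction, every chain from $t$ equals $\E[e^{\lambda C_t}A]$ with $A$ in the class, and $A$ has a bounded number of terms and factors.

For $t=0$ and $x=X_0$, the fields of the second type solve the variational equations started at $t'$. Hence all three types are $O_\D(1)$, uniformly in $t'$ and $t''$. It remains to integrate over the chains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: size of the terms.} By \eqref{rec},
\begin{equation}\label{shift}
P_{j,j+l}f_{j+l}^{(m)}=f_j^{(m)}-\sum_{i=j}^{j+l-1}P_{j,i}\varphi_i^{(m)},\qquad m\ge0 .
\end{equation}
Say that a sequence $(\varphi_j)$ has \emph{mass} $\epsilon$ if $\varphi_j\in\W_{\tau_j}(\epsilon_j')$ with $\sum_j\epsilon_j'=O(\epsilon)$. We claim that $\varphi^{(m)}$ has mass $r^m$ and that $f_j^{(m)}\in\W_{\tau_j}(r^m)$. This is true for $m=0$. Suppose that it holds up to $m$. By \eqref{shift},
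\begin{equation}\label{low}
\sum_{q=1}^3R_j^qf^{(m)}=\G_jf_j^{(m)}-\sum_{q=1}^3\sum_{l\le q}\M_{j,l}^q\sum_{i=j}^{j+l-1}P_{j,i}\varphi_i^{(m)}.
\end{equation}
The first term has mass $r^{m+1}$ by [B]. So does the second, since $\M^q_{j,l}=O(r)$ and each $i$ occurs for at most three values of $j$. For $q\ge4$ we have $R_j^qf^{(m+3-q)}\in\W_{\tau_j}(r^{m+3})$, and there are $O(r^{-2})$ values of $j$. This proves the claim.

Lemma \ref{chain} now bounds the coefficients of $\sigma_{n,m}$. Its degree in $\im u$ is at most $3m$, by induction in \eqref{rec}. The terms with $q\ge4$ have degree at most $q+3(m+2-q)\le3m-2$.

\medskip\noindent\emph{Step 2: Taylor expansions.} Put $N=m+2$. Let $f=O(1)$ depend on $\xi_{j+1}$. Apply Taylor's formula with integral remainder to
\[
t\mapsto\exp(\im ut\zeta_j+\im vt^2\eta_j)\,f(x+t\sx_j),\qquad t\in[0,1].
\]
The exponential has modulus one and $\sx_j$ is independent of $f$. Therefore
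\[
T_jf=\sum_{q=0}^NT_j^qf+O(r^{N+1}),\qquad T_j^qf=O(r^q),\qquad\Pi^\perp T_jf=O(r).
\]
For deterministic $f=O(1)$, expanding $s\mapsto P_sf$ around $s=t$ gives
\[
f=\sum_{i=0}^N\frac{(-t\mathcal L)^i}{i!}P_tf+O(t^{N+1}).
\]
Together with \eqref{M}, these formulas yield, for $l\le N+1$,
\begin{equation}\label{taylor}
\Pi T_j\Pi^\perp T_{j+1}\cdots\Pi^\perp T_{j+l-1}f=\sum_{q=0}^N\M_{j,l}^qP_{j,j+l}f+O(r^{N+1}).
\end{equation}

\medskip\noindent\emph{Step 3: an approximate solution of $U_j=T_jU_{j+1}$.} Let $f_j=\sum_{i=0}^mf_j^{(i)}$ and
\[
U_j=f_j+\sum_{l=1}^{N\wedge(d-j)}\Pi^\perp T_j\cdots\Pi^\perp T_{j+l-1}f_{j+l}.
\]
The field $U_j$ depends on $\xi_j$, with $\Pi U_j=f_j$ and $U_d=1$. We have
\[
T_jU_{j+1}=\sum_{l=1}^{(N+1)\wedge(d-j)}T_j\Pi^\perp T_{j+1}\cdots\Pi^\perp T_{j+l-1}f_{j+l}.
\]
Each factor $\Pi^\perp T$ gains a power of $r$, so $\Pi^\perp(T_jU_{j+1}-U_j)=O(r^{N+1})$. By \eqref{taylor}, \eqref{shift} and \eqref{rec},
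\begin{align*}
\Pi(T_jU_{j+1}-U_j)&=P_{j,j+1}f_{j+1}-f_j+\sum_{q=1}^NR_j^qf+O(r^{N+1})\\
&=\sum_{q=1}^3R_j^qf^{(m)}+\sum_{q=4}^N\ \sum_{i=m+3-q}^mR_j^qf^{(i)}+O(r^{N+1}).
\end{align*}
The first sum has mass $r^{m+1}$ by \eqref{low}, and the other terms are $O(r^{m+3})$. Thus $T_jU_{j+1}-U_j=O(\epsilon_j')$ with $\sum_j\epsilon_j'=O(r^{m+1})$.

\medskip\noindent\emph{Step 4: telescoping.} Let $E_j=\exp\big(\sum_{i<j}(\im u\zeta_i+\im v\eta_i)(X_{\tau_i})\big)$. It has modulus one and is $\F_{j+1}$-measurable. Integrating out $\xi_{j+1}$ gives
\[
\E[E_{j+1}U_{j+1}(X_{\tau_{j+1}})]=\E[E_j\,(T_jU_{j+1})(X_{\tau_j})].
\]
Consequently,
\[
\E[e^{\im uZ_n+\im vF_n}]-\E[f_0(X_0)]=\sum_{j<d}\E\big[E_j\,(T_jU_{j+1}-U_j)(X_{\tau_j})\big].
\]
The variable $X_{\tau_j}$ is independent of $\xi_j$ and has bounded moments. By Step 3 the right side is at most $Kr^{m+1}(1+|u|+|v|)^K$. Finally, $\E[f_0(X_0)]=\widehat{\mathfrak S}_{n,m}$.
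\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
By \eqref{small}, $\Delta_{U_n}^{-1}\one_{\{\Delta_{U_n}\ge r^2\}}$ is bounded in every $L^p$, and $\P[\Delta_{U_n}\le4r^2]=O(r^N)$ for every $N$. Take a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi_n=\chi(\Delta_{U_n}/(2r^2))$, and let $A_n$ be $\chi(\Delta_{U_n}/r^2)$ times the inverse of the Malliavin matrix. Derivatives of the cut-offs produce powers of $1/r$ only on $\{\Delta_{U_n}\le4r^2\}$. Hence $\chi_n$ and $A_n$ are $O_\D(1)$.

If $G=O_\D(1)$ vanishes on $\{\Delta_{U_n}\le2r^2\}$, then for smooth bounded $f$ with bounded derivatives,
\[
\E[G\,\partial_if(U_n)]=\E\Big[f(U_n)\,D^*\Big(G\sum_jA_n^{ij}DU_n^j\Big)\Big].
\]
By the continuity and locality of the divergence $D^*$, the new weight is again $O_\D(1)$ and vanishes on the same event. Iterating from $G=\chi_n$ gives $|\E[\chi_ne^{\im w\cdot U_n}]|\le K_N(1+|w|)^{-N}$ for every $N$.

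The measure $\E[\chi_n;U_n\in\cdot\,]$ therefore has a density $\widetilde p_n$. Split the Fourier inversion integral at $|w|=R\ge1$. Since $\E[1-\chi_n]=O(r^{M+1})$, we get
\[
\|\widetilde p_n-p_n\|_\infty=O(r^{M+1}R^{K+2}+R^{-N})\qquad\text{for every }N.
\]
Use this on the ball of radius $R$. Outside the ball, use the moments of $U_n$ and the decay of $p_n$. On $\{\chi_n\neq1\}$, use the Cauchy--Schwarz inequality. The result is
\[
\dist_\gamma(U_n,p_n)=O(r^{M+1}R^{K+4+\gamma}+R^{-N})\qquad\text{for every }N.
\]
Choose $R=r^{-1/(K+4+\gamma)}$ and $N$ large.
\end{proof}

\subsection{Proof of Proposition \ref{local}}\label{pf3}

Take $\epsilon_j=r^4+r^2(\beta_j+\beta_{j+1}+\beta_{j+2})$. Since $\E[\sx_j]=O(r^2)$, Proposition \ref{blocks} gives, for every $j$,
\[
\G_j=\Pi T_j^1+O(r^2)=\im u\,r\alpha_jc+O(r^2).
\]
This settles $j\ge d-3$, where $\epsilon_j\ge r^2$. Let $j\le d-4$. The edge fields contribute $\im u\E[\zeta_j^e]+O(\epsilon_j)$ to $\G_j$. We may thus take $\zeta=\zeta^\circ$, and we must show that $\G_j=r\delta\G+O(r^4)$. By a time shift, let $j=0$.

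The terms of \eqref{M} that contain $\mathcal L$ add up to $-\delta\mathcal L-\delta\Pi T_0^1\mathcal L=-\delta\mathcal L+O(r^4)$. We sort the other terms by the factors $\zeta$, $\eta$ and $\sx$ that they contain. A term of $T_j^q$ without $\zeta_j$ and $\eta_j$ is a multiple of $\sx_j^\alpha\partial^\alpha\Pi$, which annihilates the range of $\Pi^\perp$. It can therefore contribute only as the last factor of a product in \eqref{M}. We write $P^0$ for the semigroup of $X$.

\medskip\noindent\emph{(1) Only factors $\sx$.} Then $l=1$, and these terms add up to $\delta L+O(r^4)$ by Taylor's formula for $P^0_\delta$.

\medskip\noindent\emph{(2) One factor $\zeta$ and no $\eta$.} Let $f=O(1)$ be deterministic, and write $X=X^{0,x}$. Only $l=1$ and $l=2$ occur. Summing the Taylor expansions, the coefficient of $\im u$ applied to $f$ is, up to $O(r^4)$,
\[
\E[\zeta_0f(X_\delta)]+\E\big[\zeta_0\big(f(X_{2\delta})-P_\delta^0f(X_\delta)\big)\big]=\E[\zeta_0f(X_{2\delta})]+O(r^4).
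\]
The equality uses $f-P^0_\delta f=O(r^2)$, $X_\delta-x=O(r)$, $\zeta_0=O(r)$ and $\E[\zeta_0]=O(r^3)$. Integrating out the noise turns $\E[\zeta_0f(X_{2\delta})]$ into
\[
\frac1r\sum_{i\in B_0}w_i\,\E\Big[\Big(\frac1{\psi_2^n}\Big(\int G_i\,dX^1\Big)^2-\delta\bar c_i\Big)f(X_{2\delta})\Big]+O(r^5).
\]
For an adapted process $A$ with bounded moments, It\^o's formula for the martingale $P^0_{T-t}f(X_t)$ gives
\[
\E\Big[f(X_T)\int_0^TA_t\,dX_t^1\Big]=\int_0^T\E\big[A_t\,(\mathcal AP^0_{T-t}f)(X_t)\big]\,dt .
\]
Expand $(\int G_i\,dX^1)^2$ by It\^o's formula and use this identity twice. The $i$-th expectation becomes
\begin{multline*}
\frac2{\psi_2^n}\iint_{s<t}G_i(s)G_i(t)\,P_s^0\mathcal AP^0_{t-s}\mathcal AP^0_{2\delta-t}f\,ds\,dt\\
+\int_{t_i}^{t_{i+k}}\Big(\frac{G_i(t)^2}{\psi_2^n}-1\Big)P_t^0\,cP^0_{2\delta-t}f\,dt .
\end{multline*}
The first term is $\delta^2(\psi_3^2/\psi_2)\mathcal A^2f+O(\delta^3)$. In the second,
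\[
P_t^0\,cP^0_{2\delta-t}f=cP^0_{2\delta}f+t\,[L,c]f+O(\delta^2),
\]
and the weight has integral exactly zero. So the second term is
\[
\delta^2\Big(\frac{\psi_4}{\psi_2}-\frac12\Big)[L,c]f+O(\delta^3).
\]
Now $\delta^2/r=\theta_nr\delta$, and the coefficients of a differential operator are recovered from its action on monomials. We obtain the first term of $r\delta\G$, up to $O(r^4)$.

\medskip\noindent\emph{(3) Factors $\zeta\zeta$ or $\eta$.} These terms add up to
\[
(\im u)^2\Big(\frac12\E[\zeta_0^2]+\Cov(\zeta_0,\zeta_1)\Big)+\im v\,\E[\eta_0].
\]
Extend $(Q_j,\Gamma_j)$ to a stationary one-dependent sequence indexed by $\mathbb Z$. By \eqref{zeta}, (P), \eqref{tilde} and (W), the coefficient of $(\im u)^2$ is
\[
\frac{\theta^2r^2}2\sum_l\E[Q_0Q_l]+O(r^4)=\theta^2r^2\int\Lambda_x^2\,d\nu+O(r^4)=\frac{\delta a}2+O(r^4).
\]
So the terms add up to $\delta\lambda a+O(r^4)$. Together with (1) they cancel $-\delta\mathcal L$.

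\medskip
In the two remaining cases we replace $\zeta_j$, $\eta_j$ and $\sx_j$ by
\[
\theta rQ_j,\qquad\theta\delta\Gamma_j,\qquad b^{[1]}(x)(W_{\tau_{j+1}}-W_{\tau_j}).
\]
By \eqref{flow}, \eqref{tilde}, \eqref{zeta} and \eqref{eta}, each replacement error is smaller by a factor $r$ in $L^2$, and so are its $x$-derivatives. By H\"older's inequality the total cost is $O(r^4)$.

\medskip\noindent\emph{(4) Factors $\zeta\zeta\sx$ or $\eta\sx$.} After expanding each $\Pi^\perp$, every coefficient is a finite sum of products of expectations of these factors and their $x$-derivatives. The expectation that contains $\sx$ is that of an odd polynomial. By (P), these terms are $O(r^4)$.

\medskip\noindent\emph{(5) Factors $\zeta\zeta\zeta$ or $\zeta\eta$.} The $Q_j$ are centred. Up to $O(r^4)$, the coefficient of $(\im u)^3$ is
\begin{align*}
&\frac{\theta^3r^3}6\,\E\big[Q_0^3+3Q_0^2Q_1+3Q_0Q_1^2+6Q_0Q_1Q_2\big]=\frac{\theta^3r^3}6\sum_{l,l'}\E[Q_0Q_lQ_{l'}]\\
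&\qquad=r\delta\,\frac{4\theta^2}3\iint\Lambda_x(s)\Lambda_x(t)\Lambda_x(s-t)\,\nu(ds)\nu(dt)+O(r^4),
\end{align*}
by (W). Similarly, the coefficient of $(\im u)(\im v)$ is, up to $O(r^4)$,
\[
\theta^2r\delta\sum_l\E[Q_l\Gamma_0]=\theta^2r\delta\big(12\gamma_0(c+\varpi)+2\gamma_1\varpi\big)\int\Lambda_x^2\,d\nu+O(r^4).
\]
Since $12\gamma_0(c+\varpi)+2\gamma_1\varpi=8\int\rho_2\Lambda_x\,d\nu$, the main term is $r\delta\mu$. Substituting $\im v=\lambda-(\im u)^2/2$ gives the last two terms of $r\delta\G$. \qed

\subsection{Sobolev bounds and non-degeneracy}\label{pf4}

Suppose that $A_j$ is $\F_{j+2}$-measurable and $\E[A_j|\F_j]=0$. Then, for $s\ge0$ and $p\ge2$,
\begin{equation}\label{mart}
\Big\|\sum_jA_j\Big\|_{s,p}\le K\Big(\sum_j\|A_j\|_{s,p}^2\Big)^{1/2}.
\end{equation}
To see this, treat even and odd $j$ separately. The restrictions of $D^sA_j$ to $[0,\tau_j]^s$ are Hilbert space valued martingale differences, so Burkholder's inequality applies to them. The remaining parts are supported by the disjoint sets $[0,\tau_{(j+2)\wedge d}]^s\setminus[0,\tau_j]^s$, so they are orthogonal.

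\begin{lemma}\label{direction}
We have $Z_n=O_\D(1)$ and $F_n-C=O_\D(r)$. There are a process $\sh$ with $\sh_t=O(1)$ uniformly in $t$, and numbers $\varsigma_n$ bounded away from $0$ and $\infty$ for large $n$, such that
\[
\langle DZ_n,\sh\rangle=\varsigma_nV+O(r),\qquad\langle DF_n,\sh\rangle=O(r).
\]
\end{lemma}

\begin{proof}
The Sobolev bounds for It\^o integrals give $y_i=O_\D(1)$ and $\Delta_l^nX=O_\D(r^2)$. Hence $\zeta_j(X_{\tau_j})=O_\D(r)$ and $\eta_j(X_{\tau_j})=O_\D(r^2)$. Their conditional means given $\F_j$ are the functions $\E[\zeta_j]$ and $\E[\eta_j]$ evaluated at $X_{\tau_j}$. The first two claims now follow from \eqref{mart}, Proposition \ref{blocks} and $\sum_j\delta a(X_{\tau_j})-C=O_\D(r)$.

Let $\widetilde g_j(t)=\big(g((t-\tau_j)/\delta)-\psi_3\big)\one_{(\tau_j,\tau_j+\delta]}(t)$, and define
\[
N_j=\delta^{-1/2}\int\widetilde g_j\,dW,\qquad\sh_t=\sum_{j<d}N_j\,\widetilde g_j(t).
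\]
Thus $\sh$ has integral zero over each block. The map $s\mapsto D_sX_t$ is $\frac12$-H\"older on $[0,t]$ in every $L^p$. It follows that
\[
\Theta_j:=\langle DX_{\tau_j},\sh\rangle=\sum_{i<j}\int_{I_i}(D_sX_{\tau_j}-D_{\tau_i}X_{\tau_j})\,\sh_s\,ds=O(r).
\]
Note that $\Theta_j$ is $\F_j$-measurable.

For a variable $A$ belonging to block $j$, write $\dot A=\int_{\tau_j}^1D_sA\,\sh_s\,ds$. By the chain rule,
\[
\langle D(\zeta_j(X_{\tau_j})),\sh\rangle=\nabla\zeta_j(X_{\tau_j})\Theta_j+\dot\zeta_j,
\]
and likewise for $\eta_j$. The variables $\nabla\zeta_j(X_{\tau_j})\Theta_j$ are $O(r^2)$, and their conditional means given $\F_j$ are $O(r^4+r^2\beta_j)$. By \eqref{mart} their sum is $O(r)$.

For $\tau_j\le s\le t\le\tau_j+2\delta$ we have $D_sX_t=b^{[1]}(X_{\tau_j})+O(r)$. Hence
\[
\dot X_t=b^{[1]}(X_{\tau_j})\int_{\tau_j}^t\sh_s\,ds+O(r^3)=O(r^2).
\]
Summation by parts, with $\sum_l|g_{l+1}-g_l|=O(1)$, gives for $i\in B_j$
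\[
\dot y_i=\Big(\frac\delta{\psi_2^n}\Big)^{1/2}\mathsf b(X_{\tau_j})\sum_{l}m_{i,l}N_l+O(r^2),\qquad m_{i,l}=\frac1\delta\int G_i\widetilde g_l\,dt .
\]
Only $l=j$ and $l=j+1$ contribute, so $\dot y_i=O(r)$. The dotted versions of $\bar c_i$, $\widehat\varpi_i$ and $\widehat\varpi(J_j)$ are $O(r^2)$. Therefore $\dot\eta_j=O(r^3)$. Since $\nabla\eta_j(X_{\tau_j})\Theta_j=O(r^3)$ as well, we get $\langle DF_n,\sh\rangle=O(r)$. Furthermore,
\[
\dot\zeta_j=\frac{2\delta}r\sum_{i\in B_j}w_iy_i\dot y_i+O(r^3+r^2\beta_j)=O(r^2).
\]
For $j\le d-2$, \eqref{y} then gives $\E[\dot\zeta_j|\F_j]=\varsigma_n\delta\,c(X_{\tau_j})+O(r^3+r^2\beta_j)$, where
\[
\varsigma_n=\frac{2\theta_n^{1/2}}{\psi_2^n}\sum_{i=0}^{k-1}w_i(m_{i,0}^2+m_{i,1}^2).
\]
Another application of \eqref{mart} yields $\sum_j\dot\zeta_j=\varsigma_nV+O(r)$.

Finally, $m_{i,0}=\psi_2-\psi_3^2+O((i+1)/k)$, and $\psi_2>\psi_3^2$ because $g$ is not constant on $[0,1]$. So $\liminf\varsigma_n>0$ in both schemes. The upper bound on $\varsigma_n$ is clear.
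\end{proof}

Let $\iota$ be a smooth function, bounded together with its derivatives, with $\iota(x)=x^{-1/2}$ for $x\ge a_0/2$. Put $S_n'=Z_n\iota(F_n)=O_\D(1)$. Since $C\ge a_0$ and $F_n-C=O(r)$, we have $\P[S_n\ne S_n']=O(r^N)$ for every $N$.

\begin{lemma}\label{nondeg}
Under {\rm[V](i)}, $S_n'$ satisfies \eqref{small}. Under {\rm[V]}, so does $(Z_n,F_n)$.
\end{lemma}

\begin{proof}
By compactness, $c\ge c_0>0$ on the $\epsilon$-neighbourhood of the support of $X_0$, for some $\epsilon>0$. For $t\le1$ and every $N$,
\[
\P[V<c_0t]\le\P\Big[\sup_{s\le t}|X_s-X_0|\ge\epsilon\Big]\le K_Nt^N .
\]
So $1/V$ has all moments. By Lemma \ref{direction} and the chain rule,
\[
\Delta_{S_n'}^{1/2}\,\|\sh\|\ge\langle DS_n',\sh\rangle=\varsigma_nVC^{-1/2}+O(r).
\]
Similarly, the Cauchy--Schwarz inequality for exterior products gives
\begin{align*}
\Delta_{(Z_n,F_n)}^{1/2}\,\|\sh\|\,\|DC\|&\ge\langle DZ_n,\sh\rangle\langle DF_n,DC\rangle-\langle DZ_n,DC\rangle\langle DF_n,\sh\rangle\\
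&=\varsigma_nV\|DC\|^2+O(r).
\end{align*}
In each case, dividing by the main term gives $1\le(\Delta^{1/2}+r)A_n$, where $\Delta$ is the determinant in question and $A_n$ is bounded in every $L^p$. For $t\ge r$, the event $\{\Delta\le t^2\}$ thus forces $A_n\ge1/(2t)$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{student}}\label{pf5}

\emph{Truncation.} The statistics depend only on increments of $Y$, so recentring the noise does not affect them. Truncation changes them on an event of probability at most
\[
(n+1)\,\P[|\eps_0|>1/r]\le2r^{m+1}\,\E|\eps_0|^{m+5}.
\]
It is used only for $\gamma=0$, and it suffices to prove the lower bounds for $\gamma=0$. We may therefore assume \eqref{noise}. By Propositions \ref{blocks} and \ref{local}, Theorem \ref{general} then applies at every order.

\medskip\noindent\emph{Theorem \ref{main}(a).} Let $G=O_\D(1)$. Since $C\ge a_0$,
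\[
\|e^{-u^2C/2}G\|_{s,p}\le K(1+u^2)^se^{-a_0u^2/2}.
\]
Under [V](ii) we can integrate by parts in $\E[e^{\im vC}e^{-u^2C/2}G]$ any number of times. So this expectation decays faster than any power of $(u,v)$, and its derivatives in $(u,v)$ are of the same form. Hence $p[\cdot]$ maps symbols of bounded degree with $O_\D(1)$ coefficients to a bounded subset of the Schwartz space.

Apply Theorem \ref{general} at order $m+1$, together with Lemmas \ref{smooth}, \ref{direction} and \ref{nondeg}. This gives $\dist_\gamma((Z_n,F_n),p[\mathfrak S_{n,m+1}])=O(r^{m+1})$. Removing the term $r^{m+1}p[\sigma_{n,m+1}]$ costs $O(r^{m+1})$.

\medskip\noindent\emph{Theorem \ref{student}(a).} Let $\mathsf n$ be an independent standard normal variable. For a symbol $\sigma'$ and a smooth function $h(z,x)$ whose derivatives have polynomial growth, put
\[
\mathcal I_{\sigma'}(h)=\sum_{l,q}\E\Big[(\sigma')^{l,q}\,\big(\partial_z^l(\tfrac12\partial_z^2+\partial_x)^qh\big)(\sqrt C\,\mathsf n,C)\Big].
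\]
For $h=e^{\im uz+\im vx}$ this is the transform of $\sigma'$. By Fourier inversion and Theorem \ref{general} at order $m+2$, there is $K$ such that for all $h\in C_c^\infty(\R^2)$,
\[
\big|\E[h(Z_n,F_n)]-\mathcal I_{\mathfrak S_{n,m+2}}(h)\big|\le Kr^{m+3}\max_{|\alpha|\le K}\|\partial^\alpha h\|_{L^1}.
\]
Apply this to $h_w(z,x)=e^{\im wz\iota(x)}$ multiplied by a smooth cut-off at radius $R$. The right side is then at most $K'r^{m+3}R^{K'}(1+|w|)^{K'}$. All the variables involved have bounded moments, so removing the cut-off costs at most $K_NR^{-N}(1+|w|)^{K'}$ for every $N$. Taking $R=r^{-1/K'}$ gives
\[
\big|\E[e^{\im wS_n'}]-\mathcal I_{\mathfrak S_{n,m+2}}(h_w)\big|\le K''r^{m+2}(1+|w|)^{K'} .
\]
For $x>a_0/2$ we have
\begin{align*}
\E\big[(\tfrac12\partial_z^2+\partial_x)h(\sqrt x\,\mathsf n,x)\big]&=\frac d{dx}\E[h(\sqrt x\,\mathsf n,x)],\\
\E\big[\partial_z^lh_w(\sqrt x\,\mathsf n,x)\big]&=(\im w)^lx^{-l/2}e^{-w^2/2}.
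\end{align*}
It follows that
\begin{equation}\label{image}
\mathcal I_{\sigma'}(h_w)=\int e^{\im wy}\phi(y)\,\pi[\sigma'](y)\,dy .
\end{equation}
The degrees and coefficients of the $\pi[\sigma_{n,l}]$ are controlled by Theorem \ref{general}. Apply Lemmas \ref{smooth} and \ref{nondeg} to $S_n'$, discard the last two terms of $\mathfrak S_{n,m+2}$, and replace $S_n'$ by $S_n$. This proves (a). The argument also shows that $\pi[\sigma']$, like $p[\sigma']$, depends only on the transform of $\sigma'$.

\medskip\noindent\emph{Parts (b).} For a differential operator $\M=O(1)$ let $\Psi_\M(t)=P_t\M P_{1-t}1$. Then $\Psi_\M'(t)=\Psi_{[\mathcal L,\M]}(t)$, so $\Psi_\M(t)-\Psi_\M(s)\in\W_0(|t-s|)$. By \eqref{rec} and \eqref{low}, $f_0^{(1)}=\sum_j\Psi_{\G_j}(\tau_j)$. Propositions \ref{blocks} and \ref{local} therefore give
\[
\frac{f_0^{(1)}}r-\int_0^1\Psi_\G(t)\,dt+\one_{(O)}\frac{\im u\theta}2\big(\Psi_c(0)+\Psi_c(1)\big)\in\W_0(r+\ell\Delta_n).
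\]
We now apply \eqref{rules}. Since $[L,c]=[\mathcal L,c]$, we have
\[
\int_0^1\Psi_{[L,c]}(t)\,dt=\Psi_c(1)-\Psi_c(0),
\]
whose symbol is $c(X_1)-c(X_0)$. Moreover,
\[
\mathcal A^2e^{\lambda C_t}=e^{\lambda C_t}\big((b+\lambda\mathcal VC_t)^2+\mathcal Vb+\lambda\mathcal V^2C_t\big).
\]
By Lemma \ref{chain}, $\sigma_{n,1}$ has the same transform as $\sigma+\sigma_n'$, where $\sigma$ is given by \eqref{sigma} and the coefficients of $\sigma_n'$ are $O_\D(r+\ell\Delta_n)$. Both parts (b) now follow from parts (a) with $m=1$.

\medskip\noindent\emph{Parts (c).} In the variables $(\im u,\lambda)$, the coefficient of $(\im u)^3$ in $\M_{j,l}^3$ contains no factor $\sx$, $\mathcal L$ or $\lambda$. It is thus multiplication by a function $\kappa_{j,l}=O(r^3)$. Proposition \ref{local} gives $\sum_l\kappa_{j,l}=r|I_j|\kappa+O(\epsilon_j)$.

In \eqref{rec} with $m=2$, the power $(\im u)^6$ arises only from two such factors. Its coefficient in $\sigma_{n,2}$ is
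\[
r^{-2}\sum_{j,l}\ \sum_{j'\ge j+l}\ \sum_{l'}\kappa_{j,l}(X_{\tau_j})\,\kappa_{j',l'}(X_{\tau_{j'}}).
\]
Replacing the constraint $j'\ge j+l$ by $j'>j$ changes this by $O(r^2)$. Hence it converges in $L^1$ to $\mathcal K^2/2$. The coefficient of $y^6$ in $\pi[\sigma_{n,2}]$ therefore tends to $\frac12\E[\mathcal K^2C^{-3}]>0$.

It follows that $\pi[\mathfrak S_{n,2}]-1-r\pi[\sigma]$ is a polynomial of degree six whose leading coefficient is at least a positive multiple of $r^2$. All norms on polynomials of degree at most six are equivalent, so the same lower bound holds for its norm in $L^1(\phi(y)\,dy)$. Since $\dist_0(S_n,\phi\,\pi[\mathfrak S_{n,2}])=O(r^3)$, this proves Theorem \ref{student}(c).

Under [V], the function $p[1+r\sigma]$ is supported by $\{x\ge a_0\}$. By \eqref{image}, its image under $(z,x)\mapsto z/\sqrt x$ is $\phi\cdot(1+r\pi[\sigma])$. Taking images does not increase total variation, so Theorem \ref{main}(c) follows. \qed

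\end{document}
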